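\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wronskian scaling limits: a short proof]{A short proof of the Wronskian scaling limits\\ of planar symplectic ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Ebke and Seo proved that the pre-kernel of a planar symplectic ensemble converges to the integral of a Wronskian in four regimes: the almost-Hermitian bulk and edge of the elliptic ensemble, and the soft/hard and hard edges of the confined Ginibre ensemble. We give a short proof of all four theorems. The three edge limits follow from dominated convergence, applied to finite-$N$ formulas that already have the shape of the limit. The bulk limit follows from Mehler's formula and the continuity theorem for Laplace transforms. We use neither Plancherel--Rotach asymptotics nor any known scaling limit.
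\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a non-Hermitian quaternion matrix come in conjugate pairs, so that near the real axis each of them is repelled by its mirror image. The basic model for this effect is the planar symplectic ensemble, in which $N$ points $\zeta_1,\dots,\zeta_N\in\C$ have the law
\begin{equation}\label{Gibbs}
\frac1{Z_N}\prod_{l<j}|\zeta_j-\zeta_l|^2|\zeta_j-\bar\zeta_l|^2\prod_{j=1}^N|\zeta_j-\bar\zeta_j|^2e^{-NQ(\zeta_j)}\,dA(\zeta_j),\qquad dA:=\tfrac1\pi d^2\zeta,
\end{equation}
for a potential with $Q(\bar\zeta)=Q(\zeta)$. For large $N$ the points fill a compact set, the droplet. Given a real point $p$ of the droplet and a scale $\gamma_N$, put
\[
z_j:=\pm(\zeta_j-p)/\gamma_N,
\]
where the minus sign is taken only at a left edge. The rescaled correlation function $R_{N,k}(z_1,\dots,z_k)$ is $\gamma_N^{2k}N!/(N-k)!$ times the marginal density of $(\zeta_1,\dots,\zeta_k)$ with respect to $dA$.

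To describe its limits, we write, for a weight $\omega(z)$ and an antisymmetric function $\kappa(z,w)$,
\[
\cP_k[\omega,\kappa]:=\prod_{j=1}^k(\bar z_j-z_j)\,\omega(z_j)\cdot
\Pf\begin{bmatrix}\kappa(z_j,z_l)&\kappa(z_j,\bar z_l)\\ \kappa(\bar z_j,z_l)&\kappa(\bar z_j,\bar z_l)\end{bmatrix}_{j,l=1}^k .
\]
For the Ginibre potential $Q(\zeta)=|\zeta|^2$, Akemann, Byun and Kang \cite{ABK} found that the bulk and edge limits both take the form
\begin{equation}\label{Wform}
R_k=\cP_k\big[e^{-2|z|^2},\kappa\big],\qquad
\kappa(z,w)=\sqrt\pi\,e^{z^2+w^2}\int_EW(f_w,f_z)(u)\,du,
\end{equation}
where $W(f,g):=fg'-gf'$, the set $E$ is an interval and $f_z$ is an error function. Byun, Ebke and Seo \cite{BES} showed that the Wronskian persists, with other functions $f_z$, in four further regimes. Their proofs rest on a long asymptotic analysis, which raises the following question.
\begin{itemize}
\item \textbf{Question.} Can the four limits be read off from exact finite-$N$ formulas by soft arguments?
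\end{itemize}
This note shows that they can.

\section{Discussion of the main results}

The four statements below are Theorems 2.1--2.4 of \cite{BES}, and our contribution is their proof. In each of them $k\ge1$ is arbitrary and $N\to\infty$.

\subsection{The elliptic ensemble in the almost-Hermitian regime}

For $\tau\in[0,1)$, let
\begin{equation}\label{Qell}
Q(\zeta)=\frac{|\zeta|^2-\tau\re\zeta^2}{1-\tau^2},\qquad \gamma_N=\sqrt{\frac{2(1-\tau^2)}{N}}.
\end{equation}
The droplet is an ellipse with real endpoints $\pm\sqrt2(1+\tau)$. The almost-Hermitian regime of Fyodorov, Khoruzhenko and Sommers \cite{FKS} is reached by letting $\tau\to1$ with $N$.

\begin{thm}[\textbf{Almost-Hermitian bulk}]\label{Tbulk}
Fix $c>0$ and $p\in(-2\sqrt2,2\sqrt2)$, and take $\tau=1-c^2/(2N)$ in \eqref{Qell}. Then $R_{N,k}$ tends to \eqref{Wform} locally uniformly on $\C^k$, where $E=\R$ and
\[
f_z(u)=\frac1{2\pi}\int_Ie^{-t^2/2}\sin(2t(z-u))\,\frac{dt}{t},\qquad I=(-\tilde c,\tilde c),\qquad \tilde c=c\sqrt{1-p^2/8}.
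\]
\end{thm}

Here the integral over $E$ is an improper one; it is evaluated in \eqref{sine} below.

\begin{thm}[\textbf{Almost-Hermitian edge}]\label{Tedge}
Fix $c>0$, take $\tau=1-c^2/(2N)^{1/3}$ in \eqref{Qell}, and let $p=\pm\sqrt2(1+\tau)$. Then $R_{N,k}$ tends to \eqref{Wform} locally uniformly on $\C^k$, where $E=(-\infty,0)$ and
\[
f_z(u)=2c\int_0^ue^{c^3(z-t)+c^6/12}\Ai\Big(2c(z-t)+\frac{c^4}4\Big)\,dt .
\]
\end{thm}

The bulk limit at $p=0$ goes back to Kanzieper \cite{Kan}, and the edge limit to Akemann and Phillips \cite{AP}. The proofs in \cite{BES} begin with a differential equation of Byun and Ebke \cite{BE}. Its two inhomogeneous terms are differentiated again, with the help of an identity of Lee and Riser \cite{LR}, and are then expanded by Plancherel--Rotach asymptotics. The constants of integration come from the known limits of the complex elliptic ensemble, an oscillatory integral, and a matching of two asymptotic zones. Differential equations also drive the later work on related models \cite{BN,AAL}.

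We keep the Byun--Ebke equation, which we reprove by telescoping, and replace all that follows it. At the edge we integrate it along the diagonal before taking any limit. This device is the one Tracy and Widom used for the Airy and Hermite kernels \cite{TW94,TW96}. It gives an exact formula with only two Hermite polynomials, and a single Cauchy integral supplies both their limit and a majorant. In the bulk we apply a positivity argument in the style of Karamata's Tauberian theorem to Mehler's formula. For the complex ensemble, contour integrals and Mehler's formula were combined with steepest descent in \cite{Ben,ADM}.

\subsection{The Ginibre ensemble with boundary confinement}

For $\rho\in(0,1]$, let
\begin{equation}\label{Qwall}
Q(\zeta)=\begin{cases}|\zeta|^2,&|\zeta|\le\sqrt2\rho,\\ \infty,&|\zeta|>\sqrt2\rho,\end{cases}\qquad p=\pm\sqrt2\rho .
\end{equation}
The rescaled points lie in the half-plane $\mathbb H_-:=\{\re z<0\}$.

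\begin{thm}[\textbf{Soft/hard edge}]\label{Tsh}
Take $\rho=1$ in \eqref{Qwall} and $\gamma_N=\sqrt{2/N}$. Then $R_{N,k}$ tends to \eqref{Wform} locally uniformly on $\mathbb H_-^k$, where $E=(-\infty,0)$ and
\[
f_z(u)=\frac2{\sqrt\pi}\int_{-\infty}^u\frac{e^{-2(z-t)^2}}{\sqrt{\erfc(2t)}}\,dt .
\]
\end{thm}

\begin{thm}[\textbf{Hard edge}]\label{Th}
Fix $\rho\in(0,1)$ in \eqref{Qwall} and take $\gamma_N=\sqrt2\rho/(N(1-\rho^2))$. Then $R_{N,k}$ tends to $\cP_k[1,\kappa]$ locally uniformly on $\mathbb H_-^k$, where
\[
\kappa(z,w)=\int_0^1W(f_w,f_z)(u)\,du,\qquad f_z(u)=\int_0^ut^{1/2}e^{2zt}\,dt .
\]
\end{thm}

In \cite{BES} these two cases are treated separately. The degrees of the polynomials are split into ranges by logarithmic cut-offs, each range is estimated in turn, and the dominant one is recognised as a Riemann sum. We also use a Riemann sum, but we treat both cases together and need no cut-off. Log-convexity of the moments controls all coefficients at once, as in the classical proof of Wallis' product.

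\begin{rmk*}[Tools]
Apart from calculus, we use only the finite-$N$ formulas and the two classical facts recalled in Section~\ref{Sprel}. Like the theorems themselves, the proofs give no rate of convergence.
\end{rmk*}

\subsection*{Organisation of the paper}
Section~\ref{Sprel} fixes the starting formulas. Theorems~\ref{Tbulk} and~\ref{Tedge} are proved in Section~\ref{SAH}, and Theorems~\ref{Tsh} and~\ref{Th} in Section~\ref{Swall}.

\section{Preliminaries}\label{Sprel}

Our potentials are even, so we may assume $p>0$ at an edge. From now on $\zeta=p+\gamma_Nz$ and $\eta=p+\gamma_Nw$. Kanzieper's formula \cite{Kan} states that
\begin{equation}\label{Pfaff}
R_{N,k}=\cP_k\big[e^{-NQ(\zeta)},\gamma_N^3\varkappa_N(\zeta,\eta)\big],\qquad
\varkappa_N(\zeta,\eta)=\sum_{j=0}^{N-1}\frac{q_{2j+1}(\zeta)q_{2j}(\eta)-q_{2j}(\zeta)q_{2j+1}(\eta)}{r_j},
\end{equation}
where $q_m$ are the monic skew-orthogonal polynomials and $r_j$ their skew-norms. They are known in both of our settings; see \cite{Kan} and \cite[Theorem 3.1]{AEP}.
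\begin{itemize}
\item \textbf{Elliptic potential.} Define the scaled Hermite polynomials $C_m$ by $\sum_mC_m(x)t^m/m!=e^{xt-\tau t^2/2}$. With $x=\sqrt N\zeta$,
\begin{equation}\label{SOPell}
q_{2j+1}=\frac{C_{2j+1}(x)}{N^{j+1/2}},\quad
q_{2j}=\frac{(2j)!!}{N^j}\sum_{l=0}^j\frac{C_{2l}(x)}{(2l)!!},\quad
r_j=2(1-\tau)^{\frac32}(1+\tau)^{\frac12}\frac{(2j+1)!}{N^{2j+2}}.
\end{equation}
\item \textbf{Radial potential.} With $h_m:=\int_\C|\zeta|^{2m}e^{-NQ}\,dA$,
\begin{equation}\label{SOPrad}
q_{2j+1}=\zeta^{2j+1},\qquad q_{2j}=\sum_{l=0}^j\zeta^{2l}\prod_{m=l}^{j-1}\frac{h_{2m+2}}{h_{2m+1}},\qquad r_j=2h_{2j+1}.
\end{equation}
\end{itemize}

We need two elementary identities. If $a(\bar z)=\overline{a(z)}$, then pulling factors out of the rows and columns of the Pfaffian gives
\begin{equation}\label{gauge}
\cP_k\big[\omega,\,a(z)a(w)\upsilon(z,w)\big]=\cP_k\big[|a|^2\omega,\,\upsilon\big].
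\end{equation}
In particular, \eqref{Wform} is the same as
\begin{equation}\label{target}
R_k=\cP_k\Big[e^{-4(\im z)^2},\ \sqrt\pi\int_EW(f_w,f_z)\,du\Big].
\end{equation}
Next, if $f_z',f_w'\in L^1(E)$ and $f_z,f_w$ vanish at a common endpoint of $E$, then by Fubini's theorem
\begin{equation}\label{ordered}
\int_EW(f_w,f_z)\,du=\iint_{s,t\in E,\ t<s}\big[f_z'(s)f_w'(t)-f_w'(s)f_z'(t)\big]\,ds\,dt .
\end{equation}

The two classical facts are the following.
\begin{itemize}
\item \textbf{Mehler's formula} \cite[(18.18.28)]{NIST}. For $x,y\in\C$ and $0<\lambda\le1$,
\begin{equation}\label{Mehler}
\sum_{m\ge0}\lambda^m\frac{C_m(x)C_m(y)}{m!}=\frac1{\sqrt{1-\lambda^2\tau^2}}\exp\Big(\frac{\lambda(x+y)^2}{4(1+\lambda\tau)}-\frac{\lambda(x-y)^2}{4(1-\lambda\tau)}\Big).
\end{equation}
\item \textbf{Continuity theorem} \cite[XIII.1, Theorem 2a]{Fel}. Let $\mu_N,\mu$ be positive measures on $[0,\infty)$ with $\int e^{-as}\,d\mu_N(s)\to\int e^{-as}\,d\mu(s)<\infty$ for every $a>0$. Then $\mu_N(B)\to\mu(B)$ for every bounded interval $B$ whose endpoints are not atoms of $\mu$.
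\end{itemize}

Throughout, $z$ and $w$ lie in a fixed compact set, $N$ is large, and $C$ denotes constants that do not depend on $N$, $z$ or $w$. In limit statements we allow $z,w$ to depend on $N$, provided that they converge. Since all our limits are continuous, this amounts to locally uniform convergence.

\section{Scaling limits of the almost-Hermitian ensembles}\label{SAH}

\subsection{Strategy of the proof: integration along the diagonal}

Set
\[
n:=2N,\qquad \sigma:=1+\tau,\qquad L:=\sqrt{2(1-\tau^2)},\qquad x:=\sqrt Np+Lz,\qquad y:=\sqrt Np+Lw .
\]
Let $G(x):=e^{-x^2/(2\sigma)}$ and $\phi_m:=G\,C_m$, so that
\begin{equation}\label{gen}
\sum_{m\ge0}\phi_m(x)\frac{t^m}{m!}=e^{t^2/2}\,G(x-\sigma t).
\end{equation}
Put $u_m:=\phi_m/m!!$ and $v_m:=\phi_m/(m-1)!!$, with $0!!=(-1)!!=1$ and $v_{-1}:=0$, and define
\[
V(x,y):=\sum_{0\le l\le j<N}\big[u_{2j+1}(x)u_{2l}(y)-u_{2l}(x)u_{2j+1}(y)\big].
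\]
By \eqref{SOPell} we have $\gamma_N^3\varkappa_N(\zeta,\eta)=\sqrt2\,\sigma V(x,y)/(G(x)G(y))$. Moreover,
\[
|G(x)|^{-2}e^{-NQ(\zeta)}=e^{-2(\im x)^2/(1-\tau^2)}=e^{-4(\im z)^2}.
\]
Hence \eqref{Pfaff} and \eqref{gauge} give
\[
R_{N,k}=\cP_k\big[e^{-4(\im z)^2},\upsilon_N\big],\qquad \upsilon_N(z,w):=\sqrt2\,\sigma\,V(x,y).
\]
By \eqref{target}, both theorems reduce to the claim that $\upsilon_N\to\sqrt\pi\int_EW(f_w,f_z)\,du$.

The first identity below is \cite[Proposition 1.1]{BE} in another normalisation, and we use it in the bulk. The second is a finite-$N$ form of the Wronskian, and we use it at the edge.

\begin{lem}\label{Lid}
Let $K(x,y):=\sum_{m<n}\phi_m(x)\phi_m(y)/m!$ and $T(y):=\sigma^{-1}\int_0^\infty v_{n-1}(y+r)\,dr$. Then
\begin{align}
\sigma\,\pa_xV(x,y)&=K(x,y)-v_n(x)T(y),\label{CD}\\
\sigma\,V(x,y)&=\int_0^\infty\big[v_n(x+r)T(y+r)-T(x+r)v_n(y+r)\big]\,dr.\label{diag}
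\end{align}
\end{lem}

\begin{proof}
The operator $\sigma\pa_x+\pa_t$ multiplies the right side of \eqref{gen} by $t$. Thus $\sigma\phi_m'=m\phi_{m-1}-\phi_{m+1}$, that is,
\[
\sigma u_m'=v_{m-1}-v_{m+1}.
\]
In particular $\sigma\sum_{l<N}u_{2l}'=-v_{n-1}$. Since each $\phi_m$ has Gaussian decay along horizontal lines, it follows that $\sum_{l<N}u_{2l}=T$. Now telescope the first half of $\pa_xV$ in $j$ and the second half in $l$:
\[
\sigma\,\pa_xV(x,y)=\sum_{l<N}\big(v_{2l}(x)-v_n(x)\big)u_{2l}(y)+\sum_{j<N}v_{2j+1}(x)u_{2j+1}(y).
\]
This is \eqref{CD}, because $m!!\,(m-1)!!=m!$. As $V$ is antisymmetric and $K$ is symmetric, $K$ cancels from the derivative along the diagonal:
\[
\sigma(\pa_x+\pa_y)V(x,y)=T(x)v_n(y)-v_n(x)T(y).
\]
Integrating over the half-line $(x+r,y+r)$, $r\ge0$, gives \eqref{diag}.
\end{proof}

\subsection{Almost-Hermitian bulk scaling limit}

Here $1-\tau=c^2/n$ and $\sqrt n\,L\to2c$.

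\begin{prop}\label{Pbulk}
In the setting of Theorem~\ref{Tbulk},
\begin{itemize}
\item[(i)] $\displaystyle\sqrt2\,L\,K(x,y)\to\frac2{\sqrt\pi}\int_Ie^{-t^2+2it(z-w)}\,dt$;
\item[(ii)] $v_n(x)=O(1)$ and $T(y)=O(1)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Tbulk}]
By \eqref{CD}, $\pa_z\upsilon_N=\sqrt2L\,(K-v_nT)$. Since $L\to0$, this converges locally uniformly to the limit in (i). As $\upsilon_N(w,w)=0$, integration gives
\[
\upsilon_N(z,w)\to\frac1{\sqrt\pi}\int_Ie^{-t^2}\sin(2t(z-w))\,\frac{dt}t .
\]
It remains to recognise the Wronskian. Write $f_z(u)=F(z-u)$, where $F'(\xi)=\frac1\pi\int_Ie^{-t^2/2+2it\xi}\,dt$. An integration by parts shows that $F'(\xi)=O(1/|\xi|)$ in horizontal strips. So $D:=f_w-f_z=O(1/|u|)$ and $f_z=O(\log|u|)$ as $u\to\pm\infty$. Now $W(f_w,f_z)=2Df_z'-(Df_z)'$, and the last term integrates to zero over $\R$. By Parseval's identity,
\begin{equation}\label{sine}
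\begin{split}
\int_\R W(f_w,f_z)\,du&=2\int_w^z\!\!\int_\R F'(\xi-u)F'(z-u)\,du\,d\xi\\
&=\frac2\pi\int_w^z\!\!\int_Ie^{-t^2+2it(\xi-z)}\,dt\,d\xi=\frac1\pi\int_Ie^{-t^2}\sin(2t(z-w))\,\frac{dt}t .
\end{split}
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pbulk}]
(i) Multiplying \eqref{Mehler} by $G(x)G(y)$ gives
\[
\sum_{m\ge0}\lambda^m\frac{\phi_m(x)\phi_m(y)}{m!}=\frac1{\sqrt{1-\lambda^2\tau^2}}\exp\Big(-\frac{(1-\lambda)(x+y)^2}{4\sigma(1+\lambda\tau)}-\frac{(1+\lambda)(x-y)^2}{4\sigma(1-\lambda\tau)}\Big).
\]
Take $\lambda=e^{-a/n}$ with $a>0$. Then $n(1-\lambda)\to a$ and $n(1-\lambda\tau)\to a+c^2$, while $(x+y)^2/n\to2p^2$ and $n(x-y)^2\to4c^2(z-w)^2$. Therefore
\begin{equation}\label{Laplace}
\begin{split}
\sqrt2\,L\sum_{m\ge0}e^{-am/n}\frac{\phi_m(x)\phi_m(y)}{m!}&\to\frac{2c}{\sqrt{a+c^2}}\exp\Big(-\frac{ap^2}8-\frac{c^2(z-w)^2}{a+c^2}\Big)\\
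&=\frac2{\sqrt\pi}\int_\R e^{-a\psi(t)}\,e^{-t^2+2it(z-w)}\,dt,
\end{split}
\end{equation}
where $\psi(t):=p^2/8+t^2/c^2$. Note that $I=\{\psi<1\}$.

For $\alpha\in\{\pm1,\pm i\}$, consider the positive measure
\[
\mu_N:=\sqrt2\,L\sum_{m\ge0}\frac{|\phi_m(x)+\alpha\phi_m(\bar y)|^2}{m!}\,\delta_{m/n},
\]
and let $\mu$ be the image under $\psi$ of $\frac2{\sqrt\pi}|e^{2itz}+\alpha e^{2it\bar w}|^2e^{-t^2}dt$. Expand the squares, using $\overline{\phi_m(x)}=\phi_m(\bar x)$, and apply \eqref{Laplace} to each of the four terms. This shows that the Laplace transform of $\mu_N$ converges to that of $\mu$. Since $\mu$ has no atoms, $\mu_N([0,1))\to\mu([0,1))$. The polarisation identity $\frac14\sum_\alpha\alpha|X+\alpha Y|^2=X\overline Y$ now gives (i).

(ii) We apply Cauchy's estimate on the circle $t=\sqrt n\,e^{i\theta}$. Since $\im x=O(n^{-1/2})$ and $\sigma\le2$, on this circle
\[
|e^{t^2/2}|=e^{n/2}e^{-n\sin^2\theta},\qquad
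|e^{t^2/2}G(x-\sigma t)|\le Ce^{n/2}e^{-\frac n2(\cos\theta-\chi)^2},\qquad \chi:=\frac{\re x}{\sigma\sqrt n}.
\]
As $\chi\to p/\sqrt8\in(-1,1)$, both functions have mean $O(e^{n/2}n^{-1/2})$ over the circle. The same holds with $y$ in place of $x$. We also have
\[
\Big|\int_0^\infty G(\xi+r)\,dr\Big|\le\sqrt{2\pi\sigma}\,\big(1+|G(\xi)|\big),\qquad\xi\in\C .
\]
Indeed, $|G(\xi+r)|\le|G(\xi)|G(r)$ if $\re\xi\ge0$, and the integrals for $\xi$ and $-\xi$ add up to $\sqrt{2\pi\sigma}$.

By \eqref{gen}, $v_n(x)/n!!$ is the coefficient of $t^n$ in $e^{t^2/2}G(x-\sigma t)$. Likewise $\sigma T(y)/(n-1)!!$ is the coefficient of $t^{n-1}$ in $e^{t^2/2}\int_0^\infty G(y-\sigma t+r)\,dr$. Hence
\[
|v_n(x)|\le C\,n!!\,(e/n)^{n/2}\,n^{-1/2},\qquad |T(y)|\le C\,(n-1)!!\,(e/n)^{n/2},
\]
and both bounds are $O(1)$ by Stirling's formula.
\end{proof}

\subsection{Almost-Hermitian edge scaling limit}

Let $\eps:=n^{-1/3}$. Here $1-\tau=c^2\eps$, $\sqrt n\,L=c\sqrt{2\sigma}/\eps$ and $x=\sigma\sqrt n+Lz$. For $m\in\{n-1,n\}$, put
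\[
A_m(z):=\frac{n^{m/2}e^{-n/2}}{\eps}\cdot\frac{\phi_m(x)}{m!},\qquad A(z):=e^{c^3z+c^6/12}\Ai\Big(2cz+\frac{c^4}4\Big).
\]

\begin{prop}\label{Pedge}
For $m\in\{n-1,n\}$, we have $A_m(z)\to A(z)$, and $|A_m(z+r)|\le Ce^{-cr/2}$ for all $r\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Tedge}]
Insert the definition of $T$ into \eqref{diag} and rescale both integration variables by $-L$. Since $v_m=m!!\,\phi_m/m!$ and $L^2/\sigma=2c^2\eps$, we obtain the exact formula
\[
\upsilon_N(z,w)=\frac{2\sqrt2\,c^2\,n!\,e^n}{n^{n+1/2}}\iint_{t<s<0}\big[A_n(z-s)A_{n-1}(w-t)-A_n(w-s)A_{n-1}(z-t)\big]\,ds\,dt .
\]
The constant tends to $4\sqrt\pi c^2$ by Stirling's formula, and Proposition~\ref{Pedge} allows us to pass to the limit under the integral. As $f_z'(u)=2cA(z-u)$ and $f_z(0)=0$, the limit equals $\sqrt\pi\int_EW(f_w,f_z)\,du$ by \eqref{ordered}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pedge}]
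Apply Cauchy's formula to \eqref{gen} on the circle $t=\sqrt n\,e^{-\eps\xi}$, where $\xi=1+i\nu$ and $|\nu|\le\pi/\eps$. This gives
\begin{equation}\label{Cauchy}
A_m(z)=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}\exp\Big(n\Lambda(\eps\xi)-c\sqrt{2\sigma}\,z\,\frac{1-e^{-\eps\xi}}\eps-c^2\eps z^2-(n-m)\eps\xi\Big)\,d\nu,
\end{equation}
where $\Lambda(s):=s+\frac12(e^{-2s}-1)-\frac\sigma2(1-e^{-s})^2$. We have $\Lambda(0)=0$ and $\Lambda'(s)=(1-e^{-s})(1-\tau e^{-s})$. So for fixed $\xi$ the exponent in \eqref{Cauchy} tends to $\xi^3/3+c^2\xi^2/2-2cz\xi$.

To dominate the integrand, note that for real $\theta$
\begin{align*}
\re\Lambda(\eps+i\theta)-\Lambda(\eps)&=-e^{-\eps}(1-\cos\theta)\big(\sigma-\tau e^{-\eps}(1+\cos\theta)\big)\\
&\le-e^{-\eps}(1-\tau)(1-\cos\theta).
\end{align*}
Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ and $n\eps^3=1$, this yields $n\re\Lambda(\eps\xi)\le C-c^2\nu^2/\pi^2$. Further,
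\[
|1-e^{-\eps\xi}|\le\eps|\xi|,\qquad \re(1-e^{-\eps\xi})\ge\eps/2,\qquad -\re(z+r)^2\le(\im z)^2 .
\]
Thus the integrand of $A_m(z+r)$ is bounded in modulus by $C\exp(-c^2\nu^2/\pi^2+C|\nu|-cr/2)$. This proves the asserted bound. By dominated convergence it also gives
\[
A_m(z)\to\frac1{2\pi i}\int_{\re\xi=1}e^{\xi^3/3+c^2\xi^2/2-2cz\xi}\,d\xi=A(z).
\]
The last equality follows by the shift $\xi\mapsto\xi-c^2/2$ from the integral $\Ai(X)=\frac1{2\pi i}\int e^{\xi^3/3-X\xi}\,d\xi$, taken along any vertical line in the right half-plane.
\end{proof}

\section{Scaling limits of the soft/hard and hard edge ensembles}\label{Swall}

\subsection{Strategy of the proof: a dominated Riemann sum}

Let $Q$ be as in \eqref{Qwall} and $p=\sqrt2\rho$. In this section we put $M:=Np^2$ and $\eps:=\gamma_N/p$, so that $\zeta=p(1+\eps z)$. The two cases are distinguished by the constants $\beta:=\lim M\eps^2/2$ and $b:=\eps(2N-M)/2$:
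\[
\begin{array}{lllll}
\text{soft/hard edge:}&\eps=N^{-1/2},&\beta=1,&b=0;\\[2pt]
\text{hard edge:}&\eps=1/(N(1-\rho^2)),&\beta=0,&b=1.
\end{array}
\]
Let $s_m:=\eps(m+1-M)/2$ for $0\le m<2N$. Then $s_{m+2}-s_m=\eps$ and $s_{2N-1}=b$. The substitution $|\zeta|^2=p^2e^{-\eps v}$ gives $h_m=\eps\,p^{2m+2}e^{-M}J_m$, where
\[
J_m:=\int_0^\infty e^{-2s_mv-\Psi_N(v)}\,dv,\qquad
\Psi_N(v):=M(e^{-\eps v}-1+\eps v)=M\eps^2\int_0^v(v-r)e^{-\eps r}\,dr .
\]
Define
\[
d_{j,l}:=\frac1{J_{2j+1}}\prod_{m=l}^{j-1}\frac{J_{2m+2}}{J_{2m+1}},\qquad e_m(z):=(1+\eps z)^{2s_m/\eps},\qquad a(z):=e^{M/2}(1+\eps z)^{M-1},
\]
with principal branches. Then \eqref{SOPrad} gives $\gamma_N^3\varkappa_N(\zeta,\eta)=a(z)a(w)\upsilon_N(z,w)$, where now
\begin{equation}\label{Riemann}
\upsilon_N(z,w):=\frac{\eps^2}2\sum_{0\le l\le j<N}d_{j,l}\big[e_{2j+1}(z)e_{2l}(w)-e_{2j+1}(w)e_{2l}(z)\big].
\end{equation}
This is a Riemann sum for an ordered double integral of the kind in \eqref{ordered}. To state its limit, let
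\[
J(s):=\int_0^\infty e^{-2sv-\beta v^2}\,dv\in(0,\infty],\qquad g_z(s):=\frac{e^{2sz}}{\sqrt{2J(s)}},
\]
with $g_z(s)=0$ when $J(s)=\infty$.

\begin{prop}\label{Pwall}
In both cases, $g_z\in L^1(-\infty,b)$ and
\[
\upsilon_N(z,w)\to\upsilon(z,w):=\iint_{t<s<b}\big[g_z(s)g_w(t)-g_w(s)g_z(t)\big]\,ds\,dt .
\]
\end{prop}

\subsection{Soft/hard and hard edge scaling limits}

We first deduce the theorems from the proposition.

\begin{proof}[Proof of Theorems~\ref{Tsh} and~\ref{Th}]
Put $q:=|1+\eps z|^2-1=2\eps\re z+O(\eps^2)$. On a compact subset of $\mathbb H_-$ we have $q<0$ for large $N$, so $Q(\zeta)=|\zeta|^2$ and
\[
|a(z)|^2e^{-NQ(\zeta)}=\frac{e^{M(\log(1+q)-q)}}{1+q}\to e^{-4\beta(\re z)^2}.
\]
By \eqref{Pfaff}, \eqref{gauge} and Proposition~\ref{Pwall}, $R_{N,k}\to\cP_k[e^{-4\beta(\re z)^2},\upsilon]$.

At the hard edge, $J(s)=1/(2s)$ for $s>0$ and $J(s)=\infty$ for $s\le0$. So $g_z(s)=s^{1/2}e^{2sz}\mathbf 1_{s>0}$, and \eqref{ordered} gives Theorem~\ref{Th}.

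At the soft/hard edge, $J(s)=\frac{\sqrt\pi}2e^{s^2}\erfc(s)$. So $2g_z(2u)=\pi^{1/4}e^{2z^2}f_z'(u)$, and \eqref{ordered} gives
\[
\upsilon(z,w)=e^{2z^2+2w^2}\sqrt\pi\int_EW(f_w,f_z)\,du.
\]
Since $|e^{2z^2}|^2e^{-4(\re z)^2}=e^{-4(\im z)^2}$, Theorem~\ref{Tsh} follows from \eqref{gauge} and \eqref{target}.
\end{proof}

The proposition rests on the following lemma, whose bounds are valid for all degrees.

\begin{lem}\label{Lwall}
For large $N$, the following hold.
\begin{itemize}
\item[(i)] $J_{2j+1}J_{2l+1}\le d_{j,l}^{-2}\le J_{2j+1}J_{2l}$ for $0\le l\le j<N$.
\item[(ii)] $J_m\ge e^{s_m^2}/C$ for $0\le m<2N$.
\item[(iii)] If $m=m(N)$ and $s_m\to s\in\R$, then $J_m\to J(s)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The ratios $\lambda_m:=J_{m+1}/J_m$ are at most $1$, and they increase with $m$ by the Cauchy--Schwarz inequality. Hence
\[
\frac{J_{2j+1}}{J_{2l}}\le\frac{J_{2j}}{J_{2l}}=\prod_{m=l}^{j-1}\lambda_{2m}\lambda_{2m+1}\le\prod_{m=l}^{j-1}\lambda_{2m+1}^2\le\prod_{m=l}^{j-1}\lambda_{2m+1}\lambda_{2m+2}=\frac{J_{2j+1}}{J_{2l+1}},
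\]
and the product of squares equals $(J_{2j+1}d_{j,l})^2$.

(ii) We have $0\le\Psi_N(v)\le M\eps^2v^2/2\le v^2$ and $s_m\le1$. Therefore
\[
J_m\ge e^{s_m^2}\int_{s_m}^\infty e^{-v^2}\,dv\ge e^{s_m^2}\int_1^\infty e^{-v^2}\,dv.
\]

(iii) We have $\Psi_N(v)\to\beta v^2$ pointwise. If $J(s)=\infty$, Fatou's lemma gives the claim. Otherwise we use dominated convergence. For $\beta=0$ and $s>0$, a majorant is $e^{-sv}$. For $\beta=1$ we have $M\eps^2=2$, so $\Psi_N$ increases with $N$. Thus $\Psi_N(v)\ge\Psi_{N_0}(v)\ge2\sqrt{N_0}\,v-2N_0$ for $N\ge N_0$, and any $N_0>(|s|+1)^2$ gives an integrable majorant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pwall}]
Write \eqref{Riemann} as the integral of the step function that equals half the $(j,l)$ summand on the square
\[
(s_{2j+1}-\eps,s_{2j+1}]\times(s_{2l+1}-\eps,s_{2l+1}]
\]
of the $(s,t)$-plane and vanishes off these squares. We have $|e_m(z)|\le e^{C|s_m|}$, and $e_m(z)\to e^{2sz}$ when $s_m\to s$. By parts (i) and (ii) of Lemma~\ref{Lwall}, the step function is bounded in modulus by the integrable function
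\[
C\exp\big(-\tfrac12(s^2+t^2)+C|s|+C|t|\big).
\]
By parts (i) and (iii), it converges almost everywhere to $\mathbf 1_{t<s<b}\,[g_z(s)g_w(t)-g_w(s)g_z(t)]$. Here we use that $s_0\to-\infty$ at the soft/hard edge, while at the hard edge $\lim s_0<0$ and $g_z$ vanishes on $(-\infty,0]$. Dominated convergence now gives $\upsilon_N\to\upsilon$. Finally, $J(s)\ge e^{s^2}/C$ for $s\le1$, as in the proof of (ii), so $g_z\in L^1(-\infty,b)$.
\end{proof}

\end{document}
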